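\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newcommand{\gf}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ft}{F^{\mathrm{top}}}

\begin{document}
\title{Planar Functions of Bounded Algebraic Degree over $\gf_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dembowski--Ostrom conjecture predicts that every planar function in characteristic at least five is quadratic. In this paper it is proved for functions of bounded algebraic degree in large characteristic: for all $n$ and $d$, every planar function over $\gf_{p^n}$ of algebraic degree at most $d$ is quadratic once $p$ is large enough. The main tool is the determinant of the dual of the derivative, which Qu used to construct quadratic pseudo-planar functions. The same determinant settles the Kaplansky--Menichetti problem for commutative semifields of odd order: in odd prime dimension $n$ over $\gf_q$, with $q\ge 10(2n)^{13/3}$, each of them is isotopic to a field or to a twisted field of Albert.
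\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $n\geq 1$.

\begin{Def}
We call $F:\gf_{p^n}\to\gf_{p^n}$ \emph{planar} if the equation $F(x+u)-F(x)=w$ has exactly one solution $x$ for all $u\neq0$ and all $w$.
\end{Def}

The \emph{algebraic degree} of $F$ is its total degree as a reduced polynomial map $\gf_p^n\to\gf_p^n$, and $F$ is \emph{quadratic} if this degree is $2$. Two functions are \emph{EA-equivalent} if one arises from the other by composing with affine bijections and adding an affine map.

Dembowski and Ostrom \cite{DO} attached a projective plane to every planar function. The quadratic functions give the commutative semifield planes, and they asked in 1968 whether other planar functions exist. Coulter and Matthews \cite{CM} found some for $p=3$. The assertion that there are none for $p\ge5$ is the \emph{Dembowski--Ostrom conjecture}. The published cases known to us concern prime fields or special polynomials.

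\begin{result}\label{res1}
1) Every planar function over $\gf_p$ is quadratic \cite{Gluck,Hiramine,RS}.

2) The conjecture holds for monomials if $n\le4$, or if $n$ is a power of $2$ and $p>5$ (see \cite{BB} and the references there).

3) The monomials that are planar over infinitely many extensions of $\gf_p$ are classified \cite{Leducq,Zieve}. There are partial results for polynomials with this property \cite{CSZ}.
\end{result}

The method behind 3) needs the univariate degree to be less than about $p^{n/4}$. A function of algebraic degree $3$ can already have univariate degree $3p^{n-1}$.

A second problem is to classify the quadratic planar functions when $n$ is prime. It is the commutative case of a problem on semifields that goes back to Kaplansky.

\begin{result}
1) A semifield of dimension $3$ over its centre is isotopic to a field or a generalized twisted field \cite{Men77}.

2) The same was asserted in \cite{Men96} for every prime dimension and a large centre. Nagy and Zhou \cite{NZ} found gaps in that proof, and gave counterexamples in every prime dimension $n\ge5$.
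\end{result}

The counterexamples have no commutative isotope. Thus the commutative case, which is quoted for instance in \cite{BB}, was left with neither a proof nor a counterexample.

We prove the following two statements.
\begin{enumerate}
\item For all $n$ and $d$ there is a $p_0(n,d)$ such that, for $p>p_0(n,d)$, every planar function over $\gf_{p^n}$ of algebraic degree at most $d$ is quadratic (Theorem \ref{th_main}).
\item If $n$ is an odd prime and $q\ge10(2n)^{13/3}$ is odd, then every commutative semifield of dimension $n$ over a central subfield $\gf_q$ is isotopic to a field or an Albert twisted field (Theorem \ref{th_prime}).
\end{enumerate}
The second statement solves the commutative problem in odd characteristic. The first falls short of the whole Dembowski--Ostrom conjecture, because $p_0$ depends on $n$ and $d$. Our proof gives no value for $p_0$.

The starting point is an idea of Qu \cite{Qu}. To test a quadratic function in characteristic two, he replaced its derivative by the dual linearized polynomial, and studied the determinant $\det M_b$ of the latter as a form in the dual variable $b$. For a function of higher degree there is such a determinant $\det M_b(z)$ at every point $z$. Firstly, we show that its quadratic character is the sign of a Walsh coefficient. Secondly, we show that these signs force $\det M_b(z)=c(z)^2f(b)$. Thirdly, we deduce that the second derivatives at different points are equivalent. This restricts the leading form of $F$ enough to reduce the problem to the prime field.

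Section II collects the tools, and Section III carries out the first two steps. Section IV proves the first statement and Section V the second. Section VI records the consequences for planes, and Section VII lists some problems.

\section{Preliminaries}

\subsection{The Dual Determinant and the Walsh Transform}

We regard $F$ as a polynomial map $\gf_p^n\to\gf_p^n$ and put $N=p^n$. Define
$$H_z(u,v)=\tfrac12\,\partial_u\partial_vF(z),\qquad u\tp M_b(z)v=b\cdot H_z(u,v).$$
For quadratic $F$, the map $u\mapsto 2M_bu$ is the odd characteristic version of the dual polynomial of \cite{Qu}. His criterion takes the following form.

\begin{Lemma}\label{le_dual}
Let $K$ be a field, $H:K^n\times K^n\to K^n$ a symmetric bilinear map, and $M_b$ the matrix of $b\cdot H$. Then $H$ has no zero divisors if and only if $\det M_b\ne0$ for all nonzero $b\in K^n$.
\end{Lemma}
\begin{proof}
Each condition fails exactly when $b\cdot H(u,\cdot)=0$ for some nonzero $u$ and $b$.
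\end{proof}

Let $\psi(t)=e^{2\pi it/p}$, let $\chi$ be the quadratic character of $\gf_p$, and let $G=\sum_t\psi(t^2)$, so that $G^2=\chi(-1)p$. For a nonsingular symmetric matrix $M$ we have
\begin{equation}\label{eq_gauss}
\sum_u\psi(u\tp Mu)=\chi(\det M)\,G^n.
\end{equation}
Let $F$ be planar and $W(a,b)=\sum_x\psi(a\cdot x+b\cdot F(x))$. For $b\neq0$ we have $|W(a,b)|^2=N$. By \cite{KSW}, it follows that $W(a,b)=\varepsilon G^n\psi(h)$ with $\varepsilon=\varepsilon(a,b)=\pm1$ and $h=h(a,b)\in\gf_p$. Taking Galois conjugates gives
\begin{equation}\label{eq_walsh}
W(ta,tb)=\chi(t)^n\,\varepsilon\,G^n\,\psi(th)\qquad(t\in\gf_p^*).
\end{equation}

Let $D=\{(x,F(x))\}$ be the graph of $F$. Let $r_t(P)$ be the number of $(X,Y)\in D^2$ with $tX+(1-t)Y=P$, and put
$$r=r_{1/2},\qquad T(w)=\sum_{Z\in D}r\big(Z+(0,w)\big),\qquad\sigma(b)=\sum_a\varepsilon(a,b).$$

\begin{Lemma}\label{le_chord}
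1) We have $r=1$ on $D$ and $r\in\{0,2\}$ off $D$. If $t(1-t)$ is a nonzero square, then $r_t=r$.

2) We have $\sum_{b\ne0}\sigma(b)=0$ and $\sum_{b\neq0}\sigma(b)^2=\sum_w(T(w)-N)^2$.
\end{Lemma}
\begin{proof}
By planarity, $X+Y$ determines the unordered pair $\{X,Y\}\subset D$. This gives the values of $r$. Let $t\neq0,1$. The Fourier transform of $r_t$ is $W(ta,tb)\,W((1-t)a,(1-t)b)$. For $b=0$ it does not depend on $t$. For $b\ne0$ it equals $\chi(t(1-t))^nG^{2n}\psi(h)$ by \eqref{eq_walsh}. This proves 1).

Next, $\sum_wT(w)=N^2$, and for $b\ne0$ we get from \eqref{eq_walsh} that
$$\sum_wT(w)\psi(b\cdot w)=\frac1N\sum_aW(a/2,b/2)^2\,W(-a,-b)=G^n\sigma(b).$$
Now 2) follows from $T(0)=N$ and Parseval's identity.
\end{proof}

\subsection{Passing to Characteristic Zero}

From here to the end of Section IV we fix $n$ and $d\geq3$, and we suppose, for a contradiction, that planar functions over $\gf_{p^n}$ of algebraic degree $d$ exist for infinitely many $p$.

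Choose a nonprincipal ultrafilter on these primes. The words ``almost all $p$'' and the symbol $o(\cdot)$ refer to it. Let $k$ be the ultraproduct of the fields $\gf_p$. Our functions define a planar polynomial map $F:k^n\to k^n$ of degree $d$. We use the following standard facts \cite{Ax,FJ}.
\begin{itemize}
\item The field $k$ has characteristic $0$. Its absolute Galois group is topologically generated by the automorphism $\phi$ induced by the Frobenius maps. The $k$-points of a geometrically irreducible $k$-variety are Zariski dense.
\item Varieties and morphisms over $k$ have reductions to $\gf_p$, denoted by the same letters. For almost all $p$, reduction preserves dimension, smoothness and geometric irreducibility.
\item Suppose that for every $a\in k^m$ some property holds at the reduction of $a$ for almost all $p$. Then, for almost all $p$, it holds at every $a\in\gf_p^m$. Indeed, a sequence of counterexamples would define a point of $k^m$. For the same reason, an estimate $o(N)$ proved for each $a\in k^m$ is uniform in $a$.
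\end{itemize}

Let $L=\bigcup_mk((s^{1/m}))$, with the $s$-adic absolute value $|\cdot|$ and valuation ring $\cO$. Vectors carry the maximum norm, and $x\equiv y$ means $|x-y|<1$. By Puiseux's theorem $\bar L=L\otimes_k\bar k$. Hence $L$ and $k$ have the same absolute Galois group.

Part 2) of the next lemma is the known bijectivity of exceptional covers; compare \cite{GTZ}.

\begin{Lemma}\label{le_cheb}
Let $Y$ be a normal, geometrically irreducible $k$-variety.

1) For two finite \'etale covers of $Y$, let $\nu_1(y)$ and $\nu_2(y)$ be the numbers of rational points in the fibres over $y$. If $\nu_1=\nu_2$ at all but $o(p^{\dim Y})$ points of $Y(\gf_p)$, then $\nu_1=\nu_2$ on $Y(L)$.

2) Let $X\to Y$ be finite and surjective, with $X$ normal and geometrically irreducible. If it is injective on $k$-points over a dense open subset of $Y$, then $X(k)\to Y(k)$ is bijective.
\end{Lemma}
\begin{proof}
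Let $\Gamma$ be the group of the Galois closure of the covers, and let $\Gamma_\phi$ be the coset of elements acting as $\phi$ on the constants. An unramified point of $Y$ with values in $\gf_p$, $k$ or $L$ has a Frobenius class in $\Gamma_\phi$. The rational points of its fibre correspond to the sheets fixed by an element of this class. By the Chebotarev density theorem, every class in $\Gamma_\phi$ occurs for a positive proportion of $Y(\gf_p)$. This proves 1).

In 2) it shows that each element of $\Gamma_\phi$ fixes at most one sheet. The average number of fixed sheets is $1$, because $X$ is geometrically irreducible. So each element fixes exactly one. For any $y\in Y(k)$, the geometric points above $y$ are the orbits of an inertia group $I$ on the sheets. The number of rational ones is the average number of fixed sheets over a coset of $I$ contained in $\Gamma_\phi$, which is $1$.
\end{proof}

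\subsection{Other Results}

\begin{Lemma}[\cite{CaMa}]\label{le_CM}
The number of rational points of an absolutely irreducible hypersurface of degree $\delta$ in $\A^m$ over $\gf_q$ differs from $q^{m-1}$ by at most $(\delta-1)(\delta-2)q^{m-3/2}+5\delta^{13/3}q^{m-2}$.
\end{Lemma}

The argument in the next lemma is that of Fedder's criterion \cite{Fedder}.

\begin{Lemma}\label{le_node}
Let $f\in k[b_1,\dots,b_n]$ be a form of degree $n$ with no nontrivial zero in $k^n$. Over any extension of $k$, the form $f$ is squarefree. Moreover, at every prime of height two in its singular locus, the quadratic part of $f$ is nondegenerate.
\end{Lemma}
\begin{proof}
Consider the locus where $f$ and its gradient vanish and its Hessian matrix has rank at most one. The two claims say that this locus has codimension at least $3$. So it suffices to prove them for the reductions to $\gf_p$.

There $\sum_bf(b)^{p-1}=-1$, so $(b_1\cdots b_n)^{p-1}$ occurs in $f^{p-1}$. Hence $\prod_i\partial_i^{p-1}$ maps $f^{p-1}$ to a nonzero constant. Therefore, in any localization, $f^{p-1}$ lies in no proper ideal generated by $p$-th powers. This excludes a square factor. If the second claim failed, we would have $f\in(x^2)+(x,y)^3$ for suitable local parameters $x,y$. Then $f^{p-1}\in(x^p,y^p)$, a contradiction.
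\end{proof}

\section{An Approach to Planar Functions of Higher Degree}

\subsection{The Signs of the Walsh Coefficients}

We first show that \eqref{eq_gauss} remains true for $F$ at general points. The use of stationary phase for Fourier transforms that are again elementary functions is in the spirit of \cite{EKP}. That a general linear term removes the singularities at infinity goes back to Broughton \cite{Broughton}.

\begin{Prop}\label{prop_phase}
For each nonzero $b\in k^n$ there is a nonzero polynomial $\delta_b$ over $k$ with the following property. Let $a\in k^n$ with $\delta_b(a)\ne0$, and put $\rho(x)=a\cdot x+b\cdot F(x)$. For almost all $p$, the function $\rho$ has exactly one critical point $z\in\gf_p^n$, and
$$\varepsilon(a,b)=\chi(\det M_b(z)),\qquad h(a,b)=\rho(z).$$
\end{Prop}
\begin{proof}
\textbf{Step 1: Choice of $a$.} By generic smoothness, the critical points of $\rho$ over $\bar k$ are nondegenerate for general $a$. The critical values are algebraic functions of $a$ whose gradients are the critical points. So they are distinct for general $a$.

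By \cite{Hironaka}, there is a smooth projective compactification $V$ of $\A^n$, with simple normal crossings boundary, on which $(1:x_1:\dots:x_n:b\cdot F)$ extends to a morphism $(y_0:\dots:y_{n+1})$. The graph of $b\cdot F$ is closed in $\A^{n+1}$, so the boundary is $\{y_0=0\}$. Thus $y_1,\dots,y_{n+1}$ have no common zero on the boundary. By Bertini's theorem, for general $a$ the divisor of $\omega=y_{n+1}+\sum_{i=1}^n a_iy_i$ is transversal to every boundary stratum. Choose $\delta_b$ so that $\delta_b(a)\neq0$ implies all these conditions.

Then $\{\omega=cy_0\}\subset V\times\A^1$, with its projection to the $c$-line, is a proper extension of $\rho$. Along the boundary it is smooth over $\A^1$, and its boundary has relative normal crossings. All this persists for almost all $p$.

\textbf{Step 2: The sheaf.} Fix a prime $\ell$. By Step 1, the complex $R\rho_!\bar{\mathbb Q}_\ell$ on $\A^1$ over $\gf_p$ is lisse off the critical values, and its vanishing cycles are those of the critical points. It is tame at infinity for almost all $p$, because it comes from characteristic zero \cite[4.7]{Katz}.

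We apply Laumon's stationary phase theorem \cite[2.3, 2.4]{Laumon}. It says that the Fourier transform of such a complex is lisse on $\mathbb G_m$ and tame at $0$. Its local Galois representation at $\infty$ is the direct sum, over the singular points $c$, of $\cL_{\psi(ct)}$ tensored with the local Fourier transform of the vanishing cycles at $c$.

Near a critical point $z$, the function $\rho$ is \'etale locally isomorphic to $\rho(z)+u\tp M_b(z)u$. Let $\cG_z$ be the sheaf on $\mathbb G_m$ over $\gf_p(z)$ obtained in the same way from this quadratic function. It has rank one and weight $n$, and it is geometrically isomorphic to $\cL_{\chi^n}\otimes\cL_{\psi(\rho(z)t)}$. We conclude that $t\mapsto(-1)^nW(ta,tb)$ is the trace function of a lisse sheaf $\cG$ on $\mathbb G_m$, tame at $0$, whose local representation at $\infty$ is that of $\bigoplus_z\cG_z$. This identification respects Frobenius. The rank and the Swan conductors of $\cG$ are bounded independently of $p$.

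The sheaf $\cG$ is mixed. At $\infty$ its inertia acts through a finite group and its Frobenius eigenvalues have weight $n$. Applying \cite[1.8.4]{Deligne} to its pure subquotients shows that $\cG$ is pure of weight $n$. So it is geometrically semisimple \cite[3.4.1]{Deligne}. Its geometric constituents are pairwise nonisomorphic, since the values $\rho(z)$ are distinct.

\textbf{Step 3: Orthogonality.} Only the constituents stable under Frobenius contribute to the trace at $t\in\gf_p^*$. By Deligne's theorem \cite[3.3.1]{Deligne}, the normalized traces of geometrically irreducible, pairwise geometrically nonisomorphic pure sheaves of bounded conductor are orthonormal up to $O(p^{-1/2})$. As $|W(ta,tb)|^2=N$ for all $t\neq0$, exactly one constituent is stable. By \eqref{eq_walsh} and the same orthogonality, it is geometrically isomorphic to $\cL_{\chi^n}\otimes\cL_{\psi(ht)}$.

Comparison at $\infty$ gives $h=\rho(z)$ for a unique, and therefore rational, critical point $z$. Any other rational critical point would give a second stable constituent. The stable constituent and $\cG_z$ are geometrically isomorphic and have the same local character at $\infty$. So they are isomorphic, and \eqref{eq_gauss} gives the sign.
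\end{proof}

Put $B_z(y)=F(y)-F(z)-dF_z(y-z)$.

\begin{Cor}\label{cor_phase}
For every nonzero $b\in k^n$, $\det M_b(z)$ is a nonzero polynomial in $z$. Uniformly for nonzero $b\in\gf_p^n$,
\begin{equation}\label{eq_sigma}
\sigma(b)=\sum_z\chi(\det M_b(z))+o(N),
\end{equation}
and all but $o(N)$ points $z$ satisfy
\begin{equation}\label{eq_B}
\sum_y\psi(b\cdot B_z(y))=\chi(\det M_b(z))\,G^n.
\end{equation}
\end{Cor}
\begin{proof}
The proposition supplies a nondegenerate critical point. This proves the first claim, and shows that $a(z)=-b\cdot dF_z$ is a dominant map. By the proposition it is a bijection from $\{z:\delta_b(a(z))\ne0\}$ onto $\{a:\delta_b(a)\neq0\}$. Both sets have $N-o(N)$ points. Finally, $\rho(y)-\rho(z)=b\cdot B_z(y)$ when $a=a(z)$.
\end{proof}

\subsection{Growth at Infinity}

\begin{Lemma}\label{le_growth}
If $y\in L^n$ and $|y|>1$, then $|F(y)|>|y|$.
\end{Lemma}
\begin{proof}
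Let $X=Y=(\A^n\setminus\{0\})\times\A^n$ and $\Phi(u,x)=(u,F(x+u)-F(x))$. By planarity, $\Phi:X\to Y$ is bijective on $k$-points. In particular it is dominant and generically finite. We claim that
\begin{equation}\label{eq_proper}
\xi\in X(L),\ \ \Phi(\xi)\in Y(\cO)\quad\Longrightarrow\quad\xi\in X(\cO).
\end{equation}

Embed $X$ as a dense open subset of a variety $\bar X$ that is projective over $Y$. Then $\xi$ reduces to a point $\xi_1\in\bar X(k)$, lying over some $\eta\in Y(k)$. Let $\xi_0\in X(k)$ be the preimage of $\eta$. It suffices to show that $\xi_1=\xi_0$.

By flattening \cite{RG} and principalization \cite{Hironaka}, there is a composite $Y'\to Y$ of blow-ups with smooth centres such that the normalization $X'$ of $Y'$ in $k(X)$ has a proper birational morphism to $\bar X$. By Lemma \ref{le_cheb}, the finite map $X'\to Y'$ is bijective on $k$-points. After a small perturbation, $\xi_0$ and $\xi_1$ are reductions of $L$-points over which $X'\to\bar X$ is an isomorphism. So they lift to points $\xi_0',\xi_1'\in X'(k)$.

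By a \emph{chain} we mean a sequence of morphisms from smooth, projective, geometrically irreducible $k$-curves, each with two marked $k$-points, such that each ends where the next begins. The fibres of a blow-up with smooth centre are projective spaces. Hence a curve lifts through such a blow-up, and two $k$-points of one fibre are joined by a line. By induction, the images of $\xi_0'$ and $\xi_1'$ in $Y'$ are joined by a chain over $\eta$.

Let $C\to Y'$ be a member of this chain. The finite map $C\times_{Y'}X'\to C$ is bijective on $k$-points. So its source has a geometrically irreducible component of dimension one. By Lemma \ref{le_cheb}, the normalization of this component maps bijectively to $C$ on $k$-points. Thus the chain lifts to a chain from $\xi_0'$ to $\xi_1'$, and we map it to $\bar X$. A nonconstant member through $\xi_0$ would give infinitely many points of $X(k)$ over $\eta$. Hence all members are constant, which proves \eqref{eq_proper}.

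Now suppose that $|y|>1$ and $|F(y)|\le|y|$. After renaming the variable, $y\in k((s))^n$ has a pole of order $m\geq1$. Apply the automorphism $s\mapsto s+s^{m+1}$, and write the image of $y$ as $y+u$. Then $|u|=1$ and $|F(y+u)-F(y)|\le1$. By \eqref{eq_proper} we get $|y|\le1$, a contradiction.
\end{proof}

\subsection{Discussing $\det M_b(z)$}

\begin{Th}\label{th_det}
We have $\det M_b(z)=c(z)^2f(b)$, where $0\neq c\in k[z]$ and $f\in k[b]$ is a form of degree $n$ with no nontrivial zero in $k^n$.
\end{Th}
\begin{proof}
\textbf{Step 1: Directions at infinity.} By averaging, choose $z\in k^n$ such that \eqref{eq_B} holds for all but $o(N)$ values of $b$. Let $\nu(w)$ be the number of rational solutions of $B_z(y)=w$. As $B_z$ is planar, $\sum\nu(w)=N$ and $\sum\nu(w)^2=2N-1$. So $B_z$ takes at least $N/2$ values. Hence it is dominant, and finite \'etale over a dense open set $U\not\ni0$. The set $S=\{w\in U:\nu(w)>0\}$ has at least $N/2-o(N)$ points over $\gf_p$.

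The Fourier transform of $\nu$ has modulus $\sqrt N$ at every $b\ne0$, and the right side of \eqref{eq_B} is invariant under $b\mapsto\lambda^2b$. By Parseval's identity,
$$\sum_w|\nu(\lambda^2w)-\nu(w)|^2=o(N)$$
uniformly for $\lambda\ne0$. Apply Lemma \ref{le_cheb} to the variety $\{(\lambda,w):w,\lambda^2w\in U\}$, at the $L$-point $(s^{-1},w)$ with $w\in S$ over $k$. We obtain $y\in L^n$ with $B_z(y)=s^{-2}w$. Necessarily $|y|>1$. By Lemma \ref{le_growth}, the point $X=(y,F(y))$ of $D(L)$ satisfies
$$s^2X\equiv(0,w).$$

\textbf{Step 2: Midpoints.} For every $Z\in D(k)$ we therefore have
\begin{equation}\label{eq_P}
P:=s^2X+(1-s^2)Z\equiv Z+(0,w).
\end{equation}
Let $E$ be the conic $\tau^2=t(1-t)$. Consider the two maps $E\times D^2\to E\times\A^{2n}$ given by $tX+(1-t)Y$ and by $(X+Y)/2$. By Lemma \ref{le_chord} they are dominant, and their fibres have equally many $\gf_p$-points when $\tau\neq0$. Both are finite \'etale over a dense open set.

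The point $(t,\tau)=(s^2,s\sqrt{1-s^2})$ of $E(L)$ is generic over $k$. So, after moving $X$ and $Z$ slightly in $D(L)$, the point $(t,\tau,P)$ lies in that open set and the congruence \eqref{eq_P} is unchanged. By Lemma \ref{le_cheb}, $P$ is the midpoint of two points of $D(L)$.

The midpoint map is finite over a dense open set $U'\subset\A^{2n}$. If $Z+(0,w)\in U'$, then these two points are integral and can be reduced. Hence $r(Z+(0,w))=2$. Only $o(N^2)$ pairs $(Z,w)$ over $\gf_p$ have $Z+(0,w)\notin U'$. Thus
$$\sum_{w\in S}(T(w)-N)\ge N|S|-o(N^2).$$
By the Cauchy--Schwarz inequality and Lemma \ref{le_chord}, $\sum_{b\neq0}\sigma(b)^2\ge(\frac12-o(1))N^3$.

\textbf{Step 3: Factorization.} With \eqref{eq_sigma}, this gives
$$\sum_{b,z,z'}\chi\big(\det M_b(z)\det M_b(z')\big)\ge(\tfrac12-o(1))N^3.$$
By Lemma \ref{le_CM}, applied to the double cover it defines, the polynomial $\det M_b(z)\det M_b(z')$ is a square over $\bar k$. So every irreducible factor of $\det M_b(z)$ that involves $z$ has even multiplicity. Hence $\det M_b(z)=c(z,b)^2f(b)$ over $k$, where $f$ is a form.

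If $f$ were constant, \eqref{eq_sigma} would give $\sum\sigma(b)=\pm N^2+o(N^2)$, contrary to Lemma \ref{le_chord}. By the first claim of Corollary \ref{cor_phase}, $f$ has no nontrivial zero in $k^n$. The Chevalley--Warning theorem gives $\deg f\ge n$. Since $\det M_b(z)$ has degree $n$ in $b$, the factor $c$ does not involve $b$.
\end{proof}

\section{Planar Functions of Bounded Degree}

\subsection{From the Determinant to the Second Derivative}

The next proposition is a form of the classical rigidity of symmetric determinantal representations, which correspond to theta characteristics; see \cite{Beauville}. Our hypersurface is singular, so we give a proof.

\begin{Prop}\label{prop_rigid}
For $z$ in a dense open subset of $\A^n$, the maps $H_z$ lie in one orbit of the algebraic group $\GL_n$, acting by $H(u,v)\mapsto H(gu,gv)$.
\end{Prop}
\begin{proof}
Let $K$ be the algebraic closure of $k(z)$. Put $R=K[b]$ and $M=M_b(z)$. Let a dot denote one of the derivations $\partial/\partial z_i$. It suffices to solve
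\begin{equation}\label{eq_A}
\dot M=A\tp M+MA
\end{equation}
with a matrix $A$ over $K$. Indeed, the family is then generically tangent to the orbits. By generic smoothness, one orbit is open in the closure of the union of the orbits of all $H_z$. By Theorem \ref{th_det} we know that $\mathrm{tr}(M^{-1}\dot M)\in K$.

We first solve \eqref{eq_A} over $R_\fp$ for each prime $\fp$ of height at most two. After applying one congruence over $R_\fp$ to both matrices, $M=\mathrm{diag}(M_0,M_1)$, with $M_0$ invertible and $M_1$ zero modulo $\fp$. Since $M_0$ is invertible, only the lower right block $M_1'$ of $\dot M$ has to be treated. It satisfies $\mathrm{tr}(M_1^{-1}M_1')\in R_\fp$.

\textbf{Case 1: $M_1$ has size at most one.} Then $M_1'$ is a multiple of $M_1$, and \eqref{eq_A} is solvable.

\textbf{Case 2: $M_1$ has size at least two.} Then $\fp$ is a component of the singular locus of $f$. By Lemma \ref{le_node},
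$M_1=\left(\begin{smallmatrix}\alpha&\beta\\\beta&\gamma\end{smallmatrix}\right)$, where $\alpha,\beta,\gamma$ generate $\fp R_\fp$. As $\fp$ is defined over $\bar k$, the derivation acts on its residue field. Differentiating $Mv=0$ there shows that the form $\dot M$ vanishes on the kernel of $M$. So the entries $\alpha',\beta',\gamma'$ of $M_1'$ lie in $\fp R_\fp$. After subtracting a multiple of $M_1$, we have
$$\gamma'\alpha-2\beta'\beta+\alpha'\gamma=0.$$
An invertible linear change turns $(\alpha,\beta,\gamma)$ into $(x,y,0)$, with $x,y$ regular parameters. Hence every relation with coefficients in $\fp R_\fp$ is a combination of Koszul relations. So $(\alpha',\beta',\gamma')$ is a combination of $(2\alpha,0,-2\gamma)$, $(0,\alpha,2\beta)$ and $(2\beta,\gamma,0)$. These are the values of $A\tp M_1+M_1A$ at the three standard traceless matrices $A$.

It remains to glue. Let $\mathcal C=R^n/MR^n$, a maximal Cohen--Macaulay module over $R/(f)$. At a prime factor $\pi$ of $f$ we may write $M=\mathrm{diag}(M_0,e\pi)$ with $e$ a unit. If $A\tp M+MA=0$ there, then $\pi$ divides the last column of $A$, so $M^{-1}A\tp$ is regular. Hence the columns of $A\tp$, for local solutions $A$ of \eqref{eq_A}, define $n$ rational sections of $\mathcal C$ that do not depend on any choice.

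These sections are regular at all primes of height two. As $\mathcal C$ is Cohen--Macaulay, they lie in $\mathcal C$. Represent them by the columns of a polynomial matrix $A_0\tp$. Then $J=M^{-1}(\dot M-A_0\tp M-MA_0)M^{-1}$ is regular at all primes of height one, so it is polynomial. Taking the part of degree one in $b$ of $\dot M=A_0\tp M+MA_0+MJM$ gives \eqref{eq_A} over $K$.
\end{proof}

\begin{Cor}\label{cor_mult}
For all $z,u,v\in L^n$,
\begin{equation}\label{eq_M}
|H_z(u,v)|^2=|H_z(u,u)|\,|H_z(v,v)|.
\end{equation}
\end{Cor}
\begin{proof}
Choose $z_0\in k^n$ in the open set of Proposition \ref{prop_rigid} with $c(z_0)\neq0$, and put $H=H_{z_0}$. By Lemma \ref{le_dual}, $H$ has no zero divisors over $k$. The Lie algebra of its stabilizer consists of the $A$ with $H(u,Au)=0$ for all $u$, so it is zero. Thus the stabilizer is a finite subgroup of $\GL_n(\bar k)$.

By continuity we may take $z$ in the same open set. Then $H_z(u,v)=H(gu,gv)$ with $g\in\GL_n(\bar L)$. Every Galois conjugate of $g$ is $g$ multiplied on the left by an element of the stabilizer. So the $\bar k$-space $g^{-1}(\bar k^n)$ is Galois stable, and it has a basis in $L^n$.

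In this basis the coefficients of $H_z$ lie in $L\cap\bar k=k$, and its dual determinant is a nonzero multiple of $f$. By Lemma \ref{le_dual} it has no zero divisors over $k$. Comparing leading terms in $s$, we get $|H_z(u,v)|=\|u\|\,\|v\|$ for the maximum norm $\|\cdot\|$ of this basis.
\end{proof}

\subsection{The Leading Form}

Condition \eqref{eq_M} makes sense for polynomial maps in any number of variables. It is preserved by affine substitutions, by scalar multiplication, by adding affine maps, and by $s$-adic limits of the coefficients. In particular, for any rational weights on the variables, it passes to the parts of highest and of lowest weight.

\begin{Lemma}\label{le_two}
Let $E(x,y)$ be a polynomial with coefficients in $k^n$ that satisfies \eqref{eq_M}. Suppose that $E(x,0)$ and $E(0,y)$ have degrees $d_1,d_2\ge2$. Then $E$ has a nonzero term $x^iy$ with $i=d_1-d_1/d_2$.
\end{Lemma}
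\begin{proof}
We start with two remarks about any bivariate polynomial $E$ satisfying \eqref{eq_M}.

(a) \emph{Every vertex of its Newton polygon lies on an axis.} A vertex term $x^iy^jw$ satisfies \eqref{eq_M}. If $i,j\ge1$, the Hessian of $x^iy^j$ at $(1,1)$ has determinant $ij(1-i-j)\ne0$. An orthogonal basis $u,v$ for it violates \eqref{eq_M}.

(b) \emph{If $E_{xx}$ is a nonzero constant, then $\deg E=2$.} Write $E=x^2w+xA(y)+C(y)$. Then \eqref{eq_M} gives $|A'(y)|^2=|xA''(y)+C''(y)|$ for all $x,y\in L$. Letting $x$ grow shows that $A''=0$. Then $C''$ is bounded on $L$, so it is constant.

Now delete the affine terms of $E$. By (a), all its terms $x^iy^j$ have $i/d_1+j/d_2\le1$. Let $E_1$ be the sum of those with equality, and let $E_2$ be $E_1(1+x,y)$ with its affine terms deleted. Then $E_2(x,0)$ has order $2$ at zero. Also $E_2(0,y)$ contains $y^{d_2}$, so it has finite order $e\ge2$.

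By (a), all terms of $E_2$ have $i/2+j/e\ge1$. Applying (b) to the sum of those with equality gives $e=2$. Thus $(E_1)_{xx}$ and $(E_1)_{yy}$ are nonzero at $(1,0)$. By \eqref{eq_M}, so is $(E_1)_{xy}$. Hence $E_1$ has a term $x^iy$.
\end{proof}

\begin{Th}\label{th_main}
For all positive integers $n$ and $d$ there is a number $p_0(n,d)$ such that, for every prime $p>p_0(n,d)$, every planar function over $\gf_{p^n}$ of algebraic degree at most $d$ is quadratic.
\end{Th}
\begin{proof}
An affine function is not planar. So, if the theorem fails, we are in the situation of Section II.B for some $d\ge3$. Translate so that $c(0)\ne0$. Then $H_0$ has no zero divisors, and $F(tu)$ has degree at least $2$ in $t$ for every nonzero $u\in k^n$. Let $\Ft$ be the homogeneous part of $F$ of degree $d$.

Apply Lemma \ref{le_two} to $E(x,y)=F(xu+yv)$, with $u,v\in k^n$ nonzero. First take $v$ with $\Ft(v)\neq0$, so that $d_1\le d_2=d$. Since $d_1/d$ must be an integer, $d_1=d$. Thus $\Ft(u)\ne0$ for every $u\ne0$. Now take any $v\neq0$. The lemma says that the coefficient of $x^{d-1}y$ is nonzero, that is, $d\Ft_u(v)\ne0$. So $d\Ft_u$ is invertible. Fix such a $u$.

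Next we find $t_1,\dots,t_4\in k$ with
$$t_1+t_2=t_3+t_4,\qquad t_1^d+t_2^d=t_3^d+t_4^d,\qquad t_1\notin\{t_3,t_4\},$$
such that the $t_i^{d-1}$ are not all equal. For odd $d$, take $(1,-1,2,-2)$. For even $d$, Result \ref{res1} shows that $t^d$ is not planar over $\gf_p$ when $p>d$, so the displayed conditions have a solution in $k$. If all $t_i^{d-1}$ were equal, the $t_i/t_1$ would be roots of unity of odd order. In characteristic zero, two such roots are determined by their sum. This contradicts $t_1\notin\{t_3,t_4\}$.

The map $F^{(s)}(x)=s^dF(x/s)$ reduces to $\Ft$ modulo $s$. Consider the system
$$x_1+x_2=x_3+x_4,\qquad F^{(s)}(x_1)+F^{(s)}(x_2)=F^{(s)}(x_3)+F^{(s)}(x_4).$$
Modulo $s$ it has the solution $x_i=t_iu$. Its Jacobian there has full rank $2n$, because some $(t_i^{d-1}-t_j^{d-1})\,d\Ft_u$ is invertible. By Hensel's lemma the solution lifts to $k[[s]]$.

Dividing by $s$, we get a solution over $k((s))$ of the same system for $F$, with $x_1\notin\{x_3,x_4\}$. Its Zariski closure over $k$ is geometrically irreducible, since $k$ is algebraically closed in $k((s))$. So there is such a solution over $k$. This contradicts the planarity of $F$.
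\end{proof}

\section{Equivalence Problem in Prime Dimension}

This section does not depend on Sections III and IV. The factorization in Step 1 below is the argument of Menichetti \cite{Men96}, applied to the dual determinant. The link between the values of a quadratic planar function and Paley type sets, which underlies Step 2, is from \cite{WQWX}.

\begin{Th}\label{th_prime}
Let $n$ be an odd prime and $q\ge10(2n)^{13/3}$ an odd prime power. Let $H$ be a symmetric $\gf_q$-bilinear multiplication on $\gf_{q^n}$ without zero divisors. Then
$$H(x,x)=A\big(l(x)^{q^i+1}\big)$$
for some $i\geq0$ and some $\gf_q$-linear bijections $A$ and $l$. Thus $H$ is isotopic to a field or to Albert's twisted field $x^{q^i}y+xy^{q^i}$.
\end{Th}
\begin{proof}
Put $Q(x)=H(x,x)$. Let $\mathrm{Tr}$ and $\Nm$ be the trace and the norm to $\gf_q$, and let $M_b$ be the matrix of $\mathrm{Tr}(bQ(x))$. Polynomials are written in coordinates over $\gf_q$, and conjugation acts on their coefficients. For $\delta\le2n$, the error in Lemma \ref{le_CM} is less than $0.82\,q^{m-1}$.

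\textbf{Step 1: The determinant is a norm.} By Lemma \ref{le_dual}, $\det M_b$ has no nontrivial zero. It is therefore irreducible over $\gf_q$ by the Chevalley--Warning theorem, and not absolutely irreducible by Lemma \ref{le_CM}. Its degree is prime, so it is a product of $n$ conjugate linear forms. Composing $Q$ with a linear bijection changes $b$ by the adjoint map. So we may assume that $\det M_b$ is a constant multiple of $\Nm(b)$.

\textbf{Step 2: The values are squares.} The function $x^2$ also has a constant multiple of $\Nm(b)$ as its determinant. Formula \eqref{eq_gauss} holds over $\gf_q$, with $\psi$ a nontrivial additive character. It gives
$$\sum_x\psi(\mathrm{Tr}(bQ(x)))=\pm\sum_x\psi(\mathrm{Tr}(bx^2))\qquad(b\neq0),$$
with a sign independent of $b$. After multiplying $Q$ by a nonsquare if necessary, the sign is $+$. By Fourier inversion, $Q(x)$ and $x^2$ take each value equally often. Hence the form $P=\Nm(Q)$, of degree $2n$, takes a nonzero square value at every $x\neq0$.

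\textbf{Step 3: The function factors.} The hypersurface $y^2=P(x)$ has $2q^n-1$ points. By Lemma \ref{le_CM} it is not absolutely irreducible, so $P$ is a square over $\bar\gf_q$.

Now $P=Q_0Q_1\cdots Q_{n-1}$, where the $Q_j$ are the conjugates of the quadratic form $Q_0=Q$. They are linearly independent, since $M_b\ne0$ for $b\ne0$. If they were absolutely irreducible, $P$ would be squarefree. So each $Q_j$ is a product of two linear forms.

Being a square, $P$ has at most $n$ linear factors up to scalars. A Galois orbit of fewer than $n$ of them would have a common nonzero rational zero, which is impossible. So they form one orbit of length $n$, that of a linear form $l$ over $\gf_{q^n}$ with no nontrivial rational zero. We may take $l$ to divide $Q$. Then $Q(x)$ is a constant multiple of $l(x)\,l(x)^{q^i}$.
\end{proof}

\begin{Cor}\label{cor_prime}
Let $n$ be an odd prime and $d\geq2$. For all sufficiently large $p$, the planar functions over $\gf_{p^n}$ of algebraic degree at most $d$ are exactly the functions EA-equivalent to $x^{p^i+1}$ with $0\le i\le(n-1)/2$.
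\end{Cor}
\begin{proof}
Combine Theorems \ref{th_main} and \ref{th_prime}. The exponents $i$ and $n-i$ give equivalent functions, and all these monomials are planar because $n$ is odd \cite{CM}.
\end{proof}

\section{Applications to Projective Planes}

The affine plane of a planar function has as its lines the translates of the graph and the vertical lines \cite{DO}. By Theorem \ref{th_main}, it is a commutative semifield plane whenever the algebraic degree is at most $d$ and $p>p_0(n,d)$. Hence, for fixed $n$, any family of planar functions giving other planes in infinitely many characteristics has algebraic degree tending to infinity with $p$.

For prime $n$ the planes can be listed. For example, take $n=5$, the dimension in Kaplansky's conjecture. By Corollary \ref{cor_prime}, for $d$ fixed and $p$ large, only the planes of $x^2$, $x^{p+1}$ and $x^{p^2+1}$ occur.

\section{Conclusion}

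We extended the dual determinant of \cite{Qu} from quadratic functions to functions of any fixed algebraic degree. This proved the Dembowski--Ostrom conjecture for such functions in large characteristic. It also gave the classification of commutative semifields of odd order and prime dimension over a large centre. Two questions remain.

\begin{Prob}
Can $p_0(n,d)$ in Theorem \ref{th_main} be chosen independently of $d$?
\end{Prob}

\begin{Prob}
In composite dimension there are further commutative semifields; see for example \cite{GK}. Does the conclusion of Theorem \ref{th_prime} hold, for large odd $q$, whenever $\gcd(n,6)=1$?
\end{Prob}

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, ``The elementary theory of finite fields,'' Ann. of Math., vol. 88, 1968.
\bibitem{Beauville} A. Beauville, ``Determinantal hypersurfaces,'' Michigan Math. J., vol. 48, 2000.
\bibitem{BB} C. Beierle and T. Beyne, ``A degree bound for planar functions,'' Combinatorial Theory, vol. 5, no. 3, 2025.
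\bibitem{Broughton} S. A. Broughton, ``Milnor numbers and the topology of polynomial hypersurfaces,'' Invent. Math., vol. 92, 1988.
\bibitem{CaMa} A. Cafure and G. Matera, ``Improved explicit estimates on the number of solutions of equations over a finite field,'' Finite Fields Appl., vol. 12, 2006.
\bibitem{CSZ} F. Caullery, K.-U. Schmidt and Y. Zhou, ``Exceptional planar polynomials,'' Des. Codes Cryptogr., vol. 78, 2016.
\bibitem{CM} R. S. Coulter and R. W. Matthews, ``Planar functions and planes of Lenz--Barlotti class II,'' Des. Codes Cryptogr., vol. 10, 1997.
\bibitem{Deligne} P. Deligne, ``La conjecture de Weil II,'' Publ. Math. IH\'ES, vol. 52, 1980.
\bibitem{DO} P. Dembowski and T. G. Ostrom, ``Planes of order $n$ with collineation groups of order $n^2$,'' Math. Z., vol. 103, 1968.
\bibitem{EKP} P. Etingof, D. Kazhdan and A. Polishchuk, ``When is the Fourier transform of an elementary function elementary?'' Selecta Math., vol. 8, 2002.
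\bibitem{Fedder} R. Fedder, ``$F$-purity and rational singularity,'' Trans. Amer. Math. Soc., vol. 278, 1983.
\bibitem{FJ} M. D. Fried and M. Jarden, Field Arithmetic, 3rd ed., Springer, 2008.
\bibitem{Gluck} D. Gluck, ``A note on permutation polynomials and finite geometries,'' Discrete Math., vol. 80, 1990.
\bibitem{GK} F. G\"olo\u{g}lu and L. K\"olsch, ``Commutative semifields from bijections of the Desarguesian plane,'' arXiv:2605.14009, 2026.
\bibitem{GTZ} R. M. Guralnick, T. J. Tucker and M. E. Zieve, ``Exceptional covers and bijections on rational points,'' Int. Math. Res. Not., 2007.
\bibitem{Hiramine} Y. Hiramine, ``A conjecture on affine planes of prime order,'' J. Combin. Theory Ser. A, vol. 52, 1989.
\bibitem{Hironaka} H. Hironaka, ``Resolution of singularities of an algebraic variety over a field of characteristic zero,'' Ann. of Math., vol. 79, 1964.
\bibitem{Katz} N. M. Katz, Sommes exponentielles, Ast\'erisque 79, 1980.
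\bibitem{KSW} P. V. Kumar, R. A. Scholtz and L. R. Welch, ``Generalized bent functions and their properties,'' J. Combin. Theory Ser. A, vol. 40, 1985.
\bibitem{Laumon} G. Laumon, ``Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil,'' Publ. Math. IH\'ES, vol. 65, 1987.
\bibitem{Leducq} E. Leducq, ``Functions which are PN on infinitely many extensions of $\gf_p$, $p$ odd,'' Des. Codes Cryptogr., vol. 75, 2015.
\bibitem{Men77} G. Menichetti, ``On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field,'' J. Algebra, vol. 47, 1977.
\bibitem{Men96} G. Menichetti, ``$n$-dimensional algebras over a field with a cyclic extension of degree $n$,'' Geom. Dedicata, vol. 63, 1996.
\bibitem{NZ} G. P. Nagy and Y. Zhou, ``Semifields in prime dimensions and counterexamples to Kaplansky's conjecture,'' arXiv:2609.32651, 2026.
\bibitem{Qu} L. Qu, ``A new approach to constructing quadratic pseudo-planar functions over $\gf_{2^n}$,'' IEEE Trans. Inf. Theory, vol. 62, 2016.
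\bibitem{RG} M. Raynaud and L. Gruson, ``Crit\`eres de platitude et de projectivit\'e,'' Invent. Math., vol. 13, 1971.
\bibitem{RS} L. R\'onyai and T. Sz\H{o}nyi, ``Planar functions over finite fields,'' Combinatorica, vol. 9, 1989.
\bibitem{WQWX} G. Weng, W. Qiu, Z. Wang and Q. Xiang, ``Pseudo-Paley graphs and skew Hadamard difference sets from presemifields,'' Des. Codes Cryptogr., vol. 44, 2007.
\bibitem{Zieve} M. E. Zieve, ``Planar functions and perfect nonlinear monomials over finite fields,'' Des. Codes Cryptogr., vol. 75, 2015.
\end{thebibliography}
\end{document}
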